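\documentclass{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{remark}{Remark}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cE}{\ensuremath{\mathcal{E}}}
\newcommand{\cGC}{\ensuremath{\mathcal{GC}}}
\newcommand{\cQ}{\ensuremath{\mathcal{Q}}}
\newcommand{\cFQ}{\ensuremath{\mathcal{FQ}}}
\newcommand{\fA}{\ensuremath{\mathfrak{A}}}
\newcommand{\fB}{\ensuremath{\mathfrak{B}}}
\newcommand{\fJ}{\ensuremath{\mathfrak{J}}}
\newcommand{\diff}{\mathrm{diff}}

\title{Data-Complexity of Guarded Fragments with Counting Quantifiers
and Functional Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Finite query-answering for the two-variable guarded fragment with
counting remains decidable, with co-NP-complete data-complexity, when
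formulas may refer to the columns of relations of any arity which are
subject to functional dependencies. This answers a question of
Amarilli and Benedikt. The result extends to $d+1$ variables, provided
that counting quantifiers and dependencies have at least $d$ distinct
parameters. In consequence, for $d,e \geq 1$, finite implication for
inclusion dependencies of width at most $d$ and functional
dependencies with at least $e$ columns on the left is decidable if and
only if $d \leq e$.

\vspace{0.2cm}

\noindent
{\bf Keywords: } data-complexity, finite query answering, guarded
fragment, counting quantifiers, database dependencies.
\end{abstract}

\section{Introduction}
Let $\Delta$ be a database, given as a finite set of ground literals,
let $\varphi$ be a background theory, and let $\psi(\bar{a})$ be a
positive query. Suppose that $\varphi$ can both demand that certain
tuples exist and limit how many of them there are. Can we tell whether
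$\psi(\bar{a})$ holds in every {\em finite} model of $\Delta \cup
\{\varphi\}$?

The restriction to finite models matters. An injection from a finite
set to itself is onto, so a theory of this kind may have consequences
in the finite which it lacks in general. Indeed, Rosati~\cite{rosati}
gives a class of key and inclusion dependencies for which
query-answering is decidable and finite query-answering is not. Two
quite different languages are known to have such extra consequences
and yet to remain decidable. One is the two-variable guarded fragment
with counting, $\cGC^2$, for which Pratt-Hartmann~\cite{ph09} showed
finite query-answering to be co-NP-complete in data-complexity. (For
the Horn case, see also Ib\'a\~nez-Garc\'ia {\em et al.}~\cite{ils}.)
The other consists of functional dependencies and {\em unary}
inclusion dependencies. Here, finite implication was shown decidable
by Cosmadakis, Kanellakis and Vardi~\cite{ckv}, and finite
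query-answering by Amarilli and Benedikt~\cite{ab20}. The first
language has disjunction, but no relations of arity above two; the
second has all arities, but no disjunction. Combinations have been
studied over unrestricted models~\cite{ab15}. For finite models,
Amarilli and Benedikt~\cite{ab20} leave open whether disjunction can
be added to their language, so as to carry logics like $\cGC^2$ over
to higher arities. Beyond this question lie two classical obstacles:
implication is undecidable for functional dependencies and {\em
binary} inclusion dependencies (Mitchell~\cite{mitchell}, Chandra and
Vardi~\cite{cv}), and satisfiability is undecidable for the {\em
three}-variable guarded fragment with counting
(Gr\"adel~\cite{graedel}).

In this paper, we answer the question, and show how far the two
obstacles extend. For each $d \geq 1$, we define a language containing
the $(d+1)$-variable guarded fragment, counting quantifiers with $d$
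distinct parameters, inclusion dependencies of width at most $d$, and
functional dependencies with at least $d$ columns on the left. For
$d=1$, it contains both of the languages just described. We show that,
for every $d$, query-answering and finite query-answering are
co-NP-complete in data-complexity and 2-EXPTIME-complete in combined
complexity. We deduce that finite implication for functional and
inclusion dependencies is decidable whenever no inclusion dependency
is wider than the left-hand side of any functional dependency, and
that this bound on the widths cannot be relaxed.

The reduction of finite satisfiability to linear inequalities follows
Lutz {\em et al.}~\cite{lst} and Pratt-Hartmann~\cite{ph07}. Two
further ingredients are needed. The first accounts for functional
dependencies by linear equations, charging each value in a relation to
the first row in which it occurs. Solutions are realized by direct
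products, which resemble Fagin's Armstrong relations~\cite{fagin} and
take the place of the `dense interpretations' of~\cite{ab20}. The
second is a form of the big-cycles lemma of~\cite{ph09} for relations
of any arity. Finite hypergraph covers without short cycles are due to
Otto~\cite{otto} and, in the weak sense used here, to B\'ar\'any,
Gottlob and Otto~\cite{bgo}; ours must in addition preserve the
numbers of extensions of $d$-tuples. We obtain them from iterated
abelian covers of graphs, a device familiar from work on the
Ribes--Zalesskii theorem (see Auinger and Steinberg~\cite{as}).
Syntactic conditions which prevent functional and inclusion
dependencies from interacting at all are studied by Levene and
Loizou~\cite{ll}; in our setting, they do interact.

\section{Preliminaries}
Fix an integer $d \geq 1$. Signatures are finite and relational, and
contain predicates of two kinds: {\em ordinary} predicates, of arity
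between $1$ and $d+1$, and {\em tables}, of any arity greater than
$d$. We speak of the {\em columns} and {\em rows} of a table. If $t$
is a row and $Y$ a set of columns, the {\em $Y$-part} $t_Y$ is the
tuple of entries of $t$ in those columns. For each table $R$ and each
set $Y$ of its columns with $1 \leq |Y| \leq d$, the signature has an
ordinary predicate $R_Y$ of arity $|Y|$. A structure is {\em
admissible} if each $R_Y$ holds of exactly the $Y$-parts of the rows
of $R$, and none of these $Y$-parts has a repeated entry. The last
requirement is empty for $d=1$; for $d \geq 2$, it says that the
entries of each row are distinct. We write $\diff(\bar{x})$ for the
formula stating that the variables $\bar{x}$ have pairwise distinct
values.

\begin{definition}
The fragment $\cGC^{d+1}$ is the smallest set of formulas in the
variables $x_0, \ldots, x_d$ such that:
\begin{enumerate}
\item it contains all ordinary atoms and equalities, and is closed
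under the Boolean connectives;
\item if it contains $\theta$, and $\gamma$ is an ordinary atom or
equality featuring all the free variables of $\theta$, then it
contains $\exists \bar{u} (\gamma \wedge \theta)$ and $\forall \bar{u}
(\gamma \rightarrow \theta)$;
\item if it contains $\theta$, and $\gamma$ is an ordinary atom
featuring all $d+1$ variables, listed as $\bar{v},u$, then it contains
$\diff(\bar{v}) \wedge \exists_{\geq C} u (\gamma \wedge \theta)$ for
every $C \geq 1$.
\end{enumerate}
\end{definition}
\noindent
Upper bounds and exact counts are obtained by Boolean combination. For
$d=1$, the formula $\diff(\bar{v})$ is trivially true, and we recover
the fragment $\cGC^2$ of~\cite{ph09}.

\begin{definition}
A {\em functional dependency} $R: X \rightarrow j$ states that rows of
$R$ which agree on the columns $X$ also agree on the column $j$. We
call $X$ its {\em determinant}. A {\em $d$-theory} is the conjunction
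of a $\cGC^{d+1}$-sentence and finitely many functional dependencies
on tables, each with a determinant of size at least $d$. By a {\em
model} of a $d$-theory, we always mean an admissible one.
\end{definition}

For example, let Exam be a table whose columns give a course, a room,
a time and an examiner. The dependencies $\{2,3\} \rightarrow 1$ and
$\{1\} \rightarrow 4$, together with
\begin{equation*}
\forall x ({\rm Exam}_{\{4\}}(x) \rightarrow {\rm professor}(x) \vee
  \exists_{\geq 2} y ({\rm advises}(y,x) \wedge {\rm professor}(y))),
\end{equation*}
form a 1-theory; the sentence reads: {\sf Every examiner is a
professor or is advised by at least two professors}. An {\em inclusion
dependency} $R[\bar{\imath}] \subseteq S[\bar{\jmath}]$, where
$\bar{\imath}$ and $\bar{\jmath}$ are repetition-free lists of columns
of the same length, states that one projection is included in the
other; that length is its {\em width}. Inclusion dependencies of width
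at most $d$ are evidently expressible in $\cGC^{d+1}$.

A {\em query} $\psi(\bar{y})$ is a finite disjunction of existentially
quantified conjunctions of equality-free atoms. Both tables and
ordinary predicates may occur in it. A {\em database} $\Delta$ is a
finite set of ground literals over the signature, possibly including
equalities and inequalities between constants.

\begin{definition}
Let $\varphi$ be a $d$-theory and $\psi(\bar{y})$ a query. The problem
$\cFQ_{\varphi,\psi}$ is as follows:
\begin{quote}
Given a database $\Delta$ and constants $\bar{a}$, does every finite
model of $\Delta \cup \{\varphi\}$ satisfy $\psi(\bar{a})$?
\end{quote}
The problem $\cQ_{\varphi,\psi}$ is obtained by deleting the word
`finite'.
\end{definition}

\begin{remark}
Let $d=1$, let $\beta$ be any conjunction of equality-free atoms, and
let $\eta(x)$ be in $\cGC^2$. The rule $\beta(x,\bar{z}) \rightarrow
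\eta(x)$ can be simulated by adding $\forall x (p(x) \vee \eta(x))$ to
the theory and the disjunct $\exists x \bar{z} (\beta \wedge p(x))$ to
the query, where $p$ is new. Our results therefore cover such rules as
well.
\end{remark}

Our results are as follows. For every $d$-theory $\varphi$ and query
$\psi$, the problems $\cQ_{\varphi,\psi}$ and $\cFQ_{\varphi,\psi}$
are in co-NP, and they can be solved in doubly exponential time when
$\varphi$ and $\psi$ are part of the input
(Theorem~\ref{theo:main}). It is essential that sentences see tables
only through their projections: if a projection may be qualified by a
unary condition on another column, finite satisfiability is
undecidable already for $d=1$ (Theorem~\ref{theo:qualified}).
Finally, Theorem~\ref{theo:implication} classifies the implication
problems for functional and inclusion dependencies by width. That
theorem concerns arbitrary relations, with no distinctness assumption.

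\section{Gluings and their covers}
\label{sec:gluings}
Our models will be assembled from small pieces. In this section, we
show how to prevent the pieces from meeting in unintended ways,
without changing the neighbours of any piece. No logic is involved.

\begin{definition}
A {\em gluing} $\Gamma$ is a finite or countable multigraph without
loops, whose nodes are finite sets of bounded size, called {\em
pieces}, and in which each edge is labelled with a bijection from a
subset of one end to a subset of the other. Let $K(\Gamma)$ be the
disjoint union of the pieces, factored by the equivalence relation
which the labels generate. We call $\Gamma$ {\em proper} if no two
elements of the same piece are thereby identified.
\end{definition}
\noindent
If $\Gamma$ is proper, we regard its pieces as subsets of $K(\Gamma)$.
An edge {\em carries} a set $S \subseteq K(\Gamma)$ if $S$ is included
in the domain of its label; a path carries $S$ if all its edges do.
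Any two pieces containing an element $v$ are joined by a path carrying
$\{v\}$.

Suppose we are given a set $U$ and, for each edge $e$, a permutation
$g_e$ of $U$. The associated {\em cover} of $\Gamma$ has a copy
$(p,u)$ of each piece $p$ for each $u \in U$. For each edge $e$ from
$p$ to $q$ and each $u \in U$, it has an edge from $(p,u)$ to
$(q,g_e(u))$ with the same label. Thus, the edges at $(p,u)$
correspond bijectively to those at $p$. Forgetting $u$ induces a {\em
projection} $\pi$ from the elements of the cover to $K(\Gamma)$. If
$\Gamma$ is proper, so is the cover, and $\pi$ maps each piece $(p,u)$
bijectively onto $p$.

\begin{lemma}
Every \textup{(}finite\textup{)} gluing has a proper
\textup{(}finite\textup{)} cover.
\label{lma:proper}
\end{lemma}
\begin{proof}
For some $L$, identify each piece with a subset of $\{1, \ldots, L\}$,
and extend the label of each edge $e$ to a permutation $\sigma_e$ of
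that set. Let $U$ be the set of all its permutations, and put $g_e(u)
= u \circ \sigma_e^{-1}$. Give the element $b$ of the piece $(p,u)$
the number $u(b)$. Elements identified by an edge receive the same
number, while distinct elements of a piece receive different numbers.
\end{proof}

The {\em parity cover} $\Gamma'$ of $\Gamma$ is obtained by taking $U$
to be the set of finite sets of edges of $\Gamma$, and $g_e(u) = u +
\{e\}$, where $+$ is symmetric difference. It is finite if $\Gamma$
is.

\begin{lemma}
Let $\Gamma$ be proper, and suppose that the pieces $(p,u)$ and
$(q,u')$ of $\Gamma'$ both include the non-empty set $S$. Then:
\textup{(}i\textup{)} every edge in $u+u'$ carries $\pi(S)$;
\textup{(}ii\textup{)} $u+u'$ contains a path from $p$ to $q$, empty
if $p=q$; and \textup{(}iii\textup{)} if the edges of $\Gamma$
carrying $\pi(S)$ form a forest, then $(p,u)$ and $(q,u')$ are joined
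by a path carrying $S$.
\label{lma:parity}
\end{lemma}
\begin{proof}
For each $v \in S$, some path from $(p,u)$ to $(q,u')$ carries
$\{v\}$. It projects to a walk from $p$ to $q$ carrying $\{\pi(v)\}$,
and $u+u'$ is the set of edges which this walk uses an odd number of
times. This proves (i). It also shows that the nodes of odd degree in
$u+u'$ are $p$ and $q$, or that there are none if $p=q$, whence (ii).
In a forest, the only finite set of edges with this property is the
path from $p$ to $q$. The lift of that path starting at $(p,u)$
carries $S$ and ends at $(q,u')$, which proves (iii).
\end{proof}

\begin{definition}
Let $\Gamma$ be proper and $V \subseteq K(\Gamma)$ finite. A subset of
$V$ is {\em covered} if some piece includes it; two elements of $V$
are {\em adjacent} if they form a covered set. We call $V$ {\em
acyclic} if, in the resulting graph, every clique is covered and every
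cycle of length at least $4$ has a chord.
\end{definition}
\noindent
By a theorem of Beeri {\em et al.}~\cite{bfmy}, the maximal covered
subsets of an acyclic set can be arranged in a {\em join tree}: a tree
in which the sets containing any given element form a connected
subtree.

\begin{lemma}
Let $\Gamma_0$ be proper, let $\Gamma_{i+1} = \Gamma_i'$ for all $i$,
and let $\ell = n+2^n+2$. If $V \subseteq K(\Gamma_\ell)$ has at most
$n$ elements, then, for some $i$ \textup{(}$2 \leq i \leq
\ell$\textup{)}, the projection of $V$ to $K(\Gamma_i)$ is acyclic.
\label{lma:acyclic}
\end{lemma}
\begin{proof}
For each $i$, record which elements of $V$ have the same projection to
$K(\Gamma_i)$, and which subsets of $V$ have covered projections. As
$i$ decreases, both records can only grow, so they change at most
$n+2^n$ times. Choose $i \geq 2$ such that they are the same for $i$
and $i-1$. We may then identify the two projections of $V$, and
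`covered' means the same for both.

Suppose this projection is not acyclic. If it has a chordless cycle of
length $m \geq 4$, let $v_0, \ldots, v_{m-1}$ be that cycle, and let
$W = \emptyset$. Otherwise, take a minimal uncovered clique, which has
at least three elements; write it as a disjoint union $W \cup
\{v_0,v_1,v_2\}$, and let $m=3$. In either case, reading indices
modulo $m$, there are pieces $(p_j,u_j)$ of $\Gamma_i$ including $W
\cup \{v_{j-1},v_j\}$, whereas $W \cup \{v_{-1},v_0,v_1\}$ is not
covered.

Put $c_j = u_j + u_{j+1}$. By Lemma~\ref{lma:parity}, the edges in
$c_j$ carry $W \cup \{v_j\}$, and $c_0$ contains a path from $p_0$ to
$p_1$. Since $c_0 + \cdots + c_{m-1} = \emptyset$, each edge of this
path lies in some $c_j$ with $j \neq 0$. Then $v_j$ is adjacent to
$v_0$, so $j = \pm 1$. Consider the last piece on the path which
contains $v_{-1}$; there is one, since $p_0$ does. Either it is $p_1$,
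or the next edge carries $\{v_1\}$. In both cases, it includes $W \cup
\{v_{-1},v_0,v_1\}$, a contradiction.
\end{proof}

\section{The fragment $\cGC^{d+1}$ with dependencies}
\label{sec:fragment}
In this section, we reduce the existence of a model falsifying a query
to a system of linear conditions. The plan is to cut a model into
pieces which overlap in at most $d$ elements, and to remember only how
many pieces of each kind there were. Overlaps of exactly $d$ elements
are constrained by counting quantifiers and dependencies, and so give
rise to equations and inequalities. Smaller overlaps are invisible to
both, and require only that suitable pieces exist. We begin by
simplifying the theory and the query.

\begin{lemma}
From a $d$-theory $\varphi$ and a query $\psi(\bar{a})$, we can
compute in exponential time a list of triples
$(\varphi^*,\psi^*,\Delta^*)$, each of polynomial size, with the
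following properties. The theory $\varphi^*$ consists of the
dependencies of $\varphi$ and sentences of the forms
\begin{gather}
\forall \bar{x} (\gamma \rightarrow \alpha), \label{eq:n1}\\
\forall \bar{x} (p(\bar{x}) \rightarrow \exists \bar{y}\,
   f(\bar{x},\bar{y})) \qquad (1 \leq |\bar{x}| \leq d),
   \label{eq:n2}\\
\forall \bar{x} (p(\bar{x}) \wedge \diff(\bar{x}) \rightarrow
   \exists_{\bowtie C} y\, f(\bar{x},y)) \qquad (|\bar{x}| = d),
   \label{eq:n3}
\end{gather}
where all predicates are ordinary, $\gamma$ is an atom or equality
featuring all of $\bar{x}$, $\alpha$ is quantifier-free, and $\bowtie$
is $\leq$ or $\geq$. The query $\psi^*$ has no free variables or
constants, and each of its disjuncts is connected. The set $\Delta^*$
consists of ground atoms. For any database $\Delta$, the set $\Delta
\cup \{\varphi, \neg\psi(\bar{a})\}$ has a \textup{(}finite\textup{)}
model if and only if $\Delta \cup \Delta^* \cup \{\varphi^*,
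\neg\psi^*\}$ has one for some triple in the list.
\label{lma:normal}
\end{lemma}
\begin{proof}
For each constant $a_i$, add $p_i(a_i)$ to $\Delta^*$, with $p_i$ new,
and replace $a_i$ in the query by an existentially quantified variable
satisfying $p_i$. Then choose one connected component of each disjunct
to be false.

Next, choose truth-values for the closed quantified subformulas of
$\varphi$, innermost first, and assert each of them, or its negation,
as a separate conjunct. Witness the existential ones by new constants,
using an atom in $\Delta^*$ with a new predicate. Pass to negation
normal form, and replace each remaining quantified subformula by a new
atom $p(\bar{x})$ which implies it. A universal quantifier yields a
sentence~\eqref{eq:n1}. An existential or counting quantifier yields a
sentence~\eqref{eq:n2} or~\eqref{eq:n3}, together with a
sentence~\eqref{eq:n1} saying that the new predicate $f$ implies the
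quantified formula or, for an upper bound, is implied by it. Any model
expands to the new predicates in the obvious way.
\end{proof}

For the rest of this section, fix $\varphi^*$ and $\psi^*$, and a
database $\Delta$ which includes $\Delta^*$. A {\em countermodel} is a
model of $\Delta \cup \{\varphi^*,\neg\psi^*\}$. A disjoint union of
copies of a countermodel is again one, with the constants interpreted
in the first copy. We may therefore take countermodels to have more
than $d$ elements.

For each set $\theta$ of atoms from a disjunct of $\psi^*$, and each
non-empty set $\bar{x}$ of variables of $\theta$, introduce an {\em
auxiliary} predicate $q_{\theta,\bar{x}}$ of arity $|\bar{x}|$. In a
countermodel, it is to hold of $\bar{b}$ just in case $\bar{b}$ has at
most $d$ distinct entries and some assignment satisfying $\theta$
takes $\bar{x}$ to $\bar{b}$. Ordinary and auxiliary predicates are
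together called {\em local}. The {\em type} of a tuple of distinct
elements is the set of local atoms which it satisfies.

From now on, a {\em piece} is a finite structure, not necessarily
admissible, with at least $d$ elements, in which no auxiliary fact
involves more than $d$ elements. Its {\em faces} are its non-empty
subsets of size at most $d$, except in Definition~\ref{def:box}, where
fewer faces are specified. A face of size $d$ is {\em full}.
Isomorphisms between faces refer to the local predicates only. For a
piece $P$, let $P^+$ be the structure obtained by adding, for each
fact $q_{\theta,\bar{x}}(\bar{b})$ of $P$, a copy of the atoms
$\theta$, with $\bar{b}$ in place of $\bar{x}$ and new elements in
place of the other variables.

\begin{definition}
A piece $P$ is {\em good} if:
\begin{enumerate}
\item it satisfies the dependencies and the sentences~\eqref{eq:n1} of
$\varphi^*$;
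\item each $R_Y$ holds of the $Y$-parts of all rows of $R$ in $P$, and
of no tuple with a repeated entry;
\item $P^+ \not\models \psi^*$; and $q_{\theta,\bar{x}}(\bar{b})$
holds in $P$ whenever $\bar{b}$ lies in a face of $P$ and some
assignment satisfying $\theta$ in $P^+$ takes $\bar{x}$ to $\bar{b}$.
\end{enumerate}
\label{def:good}
\end{definition}

\begin{remark}
Let $g$ be a homomorphism from $P$ to a good piece $Q$ which maps
faces isomorphically onto faces. Then $g$ extends to a homomorphism
from $P^+$ to $Q^+$, and so $P$ satisfies Condition~3. The same holds
if $g$ is a homomorphism to a countermodel $\fA$ which embeds every
face, since $g$ then extends to a homomorphism from $P^+$ to $\fA$.
\label{remark:good}
\end{remark}

We need three kinds of pieces: one for ordinary facts on $d+1$
elements, one for rows, and one to which the other two are attached.
Let $s$ be the sum of the numbers $d^d(C+1)$ over all the
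sentences~\eqref{eq:n2} and~\eqref{eq:n3} of $\varphi^*$, taking $C=0$
for the former.

\begin{definition}
A {\em cell} is a good piece with $d+1$ elements and no rows. A {\em
record} of the $r$-ary table $R$ is a good piece with domain $\{1,
\ldots, r\}$, whose only row is $R(1, \ldots, r)$, and in which no
local fact involves more than $d$ elements.

A {\em hub} is a good piece $H$ together with, for each face $F$, a
list of at most $s$ cells, the {\em petals} at $F$. These include $F$,
agree with $H$ on $F$ as regards local predicates, and are otherwise
disjoint from $H$ and from each other. We require that every instance
of a sentence~\eqref{eq:n2} or~\eqref{eq:n3} in which the values of
$\bar{x}$ make up the set $F$ be true in the union of $H$ and the
petals at $F$. A hub is {\em small} if it has $d$ elements and no
rows. A fact $R_Y(\bar{b})$ of $H$ with $|Y|=d$ is {\em open} if
$\bar{b}$ is not the $Y$-part of a row of $R$ in $H$.
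\end{definition}
\noindent
Petals are not part of the domain of $H$. Like open facts, they
represent demands which other pieces must meet.

\begin{definition}
A {\em port} is a pair $(G,F)$, where $G$ is a cell and $F$ a full
face of $G$; its {\em kind} is its isomorphism type. Write $G = F \cup
\{c\}$. The port is {\em silent} if there is no sentence~\eqref{eq:n3}
with quantifier $\exists_{\leq C}$, and no enumeration $\bar{b}$ of
$F$, such that $G \models p(\bar{b}) \wedge f(\bar{b},c)$.
\end{definition}

\begin{definition}
A set $E$ of columns of $R$ is {\em closed} if $X \subseteq E$ implies
$j \in E$ for each dependency $R: X \rightarrow j$ of $\varphi^*$. A
{\em pattern} for $R$ is a set $\cE$ of closed, proper subsets of the
set of columns. A set $Y$ of $d$ columns is {\em fresh} for $\cE$ if
no member of $\cE$ includes it.
\end{definition}
\noindent
To see the point of this definition, list the rows of $R$ in some
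order. The columns on which a row $t$ agrees with an earlier row form
a closed, proper subset. These subsets make up a pattern, for which
$Y$ is fresh exactly when $t$ is the first row with $Y$-part $t_Y$.

\begin{definition}
Let $D$ be a hub in which the constants are interpreted so as to make
$\Delta$ true, and which has at most $d+1$ elements not named by
constants. Take an unknown $w_D$; unknowns $w_H$ and $w_G$ for the
small hubs $H$ and the cells $G$, up to isomorphism; and an unknown
$w_{\tau,\cE}$ for each record $\tau$ and each pattern $\cE$ for its
table. Consider the following conditions, in which $H$ ranges over $D$
and the small hubs.
\begin{description}
\item[(C1)] For each kind $\kappa$ of port, $\sum_H a_{H} w_H \leq
\sum_G b_{G} w_G$, with equality unless $\kappa$ is silent. Here,
$a_H$ is the number of petals $G$ at full faces $F$ of $H$ such that
$(G,F)$ has kind $\kappa$, and $b_G$ is the number of ports of $G$ of
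kind $\kappa$.
\item[(C2)] For each table $R$, each set $Y$ of $d$ columns and each
type $\rho$, $\sum_H c_H w_H = \sum w_{\tau,\cE}$. Here, $c_H$ is the
number of open facts $R_Y(\bar{b})$ of $H$ with $\bar{b}$ of type
$\rho$; the sum on the right is over the records $\tau$ of $R$ whose
$Y$-part has type $\rho$, and the patterns $\cE$ for which $Y$ is
fresh.
\item[(C3)] If $w_{\tau,\cE}>0$ and $\cE' \subseteq \cE$, then
$w_{\tau,\cE'}>0$.
\item[(C4)] If $w_H>0$, then $w_G>0$ for each petal $G$ of $H$; and,
for each fact $R_Y(\bar{b})$ of $H$ with $|Y|<d$, some record $\tau$
of $R$ with $w_{\tau,\emptyset}>0$ has a $Y$-part of the same type as
$\bar{b}$.
\item[(C5)] If $w_G>0$, then each full face of $G$ is isomorphic to a
face of some $H$ with $w_H>0$.
\end{description}
A {\em finite certificate} is such a hub $D$ together with a solution
in non-negative rationals having $w_D>0$. An {\em infinite
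certificate} is such a hub together with a solution in
$\{0,\aleph_0\}$ having $w_D>0$ and $w_{\tau,\cE}=0$ for all $\cE \neq
\emptyset$.
\end{definition}

\begin{lemma}
If there is a finite countermodel, there is a finite certificate. If
there is any countermodel, there is an infinite certificate.
\label{lma:complete}
\end{lemma}
\begin{proof}
Let $\fA$ be a countermodel, expanded to the auxiliary predicates. By
Remark~\ref{remark:good}, its restriction to any finite set of at
least $d$ elements, with or without the rows, is a good piece. Thus
each $(d+1)$-subset of $A$ yields a cell. Each row $t$ yields a record
$\tau(t)$, in which a local predicate holds of $i_1, \ldots, i_m$ just
in case these include at most $d$ distinct numbers and it holds of
$t_{i_1}, \ldots, t_{i_m}$ in $\fA$. This piece is good, since, by
admissibility, the homomorphism $i \mapsto t_i$ embeds every face.

Let $O \subseteq A$ consist of the named elements, padded if necessary
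to size $d+1$. We make $O$, with its rows, into a hub $D$, and each
$d$-subset of $A$, without rows, into a small hub. At a full face $F$
of such a hub $H$, take as petals all cells $F \cup \{c\}$, with $c
\notin H$, which are not silent at $F$, and enough further cells of
that form to witness~\eqref{eq:n2} and the lower bounds
in~\eqref{eq:n3}. At a smaller face, take copies of cells containing
witnesses for~\eqref{eq:n2}. At most $s$ petals are needed at any
face.

Suppose $\fA$ is finite. A {\em census} is specified by a set $O^* \in
\{\emptyset,O\}$ and a linear order on the rows of $\fA$ in which the
rows lying in $O^*$ come first. It counts: the hub $D$, if $O^*=O$;
the small hubs and cells not included in $O^*$; and the pairs
$(\tau(t),\cE(t))$ for the rows $t$ not lying in $O^*$. Here, $\cE(t)$
consists of the sets of columns on which $t$ agrees with the various
earlier rows of its table. Every $d$-subset of $A$ is a face of
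exactly one counted hub. The petals at full faces of counted hubs are
thus distinct ports of counted cells, and include all of those ports
which are not silent. Hence the counts satisfy (C1). Each open fact
$R_Y(\bar{b})$ of a counted hub has a first row $t$ with
$t_Y=\bar{b}$; and this is a bijection onto the counted rows $t$ of
$R$ such that $Y$ is fresh for $\cE(t)$. Hence they satisfy (C2).

Now add up the counts of all censuses. The result satisfies (C1), (C2)
and $w_D>0$. Every small hub and cell of $\fA$ has been counted, as
has every pair $(\tau(t),\emptyset)$; this gives (C4) and (C5). For
(C3), let $\cE' \subseteq \cE(t)$ in some census. For each $E \in
\cE'$, choose a row agreeing with $t$ exactly on $E$. A census with
$O^*=\emptyset$ in which just these rows precede $t$ counts
$(\tau(t),\cE')$.

For the second statement, give the value $\aleph_0$ to the unknowns
for $D$ and for all the small hubs, cells and pairs
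$(\tau(t),\emptyset)$ of $\fA$, and $0$ to the others. Every petal is
a cell of $\fA$, every non-silent port is a petal of a small hub,
every open fact comes from a row, and every $Y$-part of a row with
$|Y|=d$ gives an open fact of a small hub. Conditions (C1)--(C5)
follow.
\end{proof}

For the converse, we must turn the numbers $w_{\tau,\cE}$ back into
tables. It suffices to use tables all of whose rows look alike.

\begin{definition}
Let $\tau$ be a record of $R$, $\cE$ a pattern for $R$, and $N \geq
2$. The {\em box} $B_N(\tau,\cE)$ has a row of $R$ for each function
$u: \cE \rightarrow \{1,\ldots,N\}$. The entry of that row in column
$i$ is the pair consisting of $i$ and the restriction of $u$ to $\{E
\in \cE \mid i \notin E\}$. The elements of the box are these entries,
and its faces are the non-empty sets of at most $d$ elements lying in
a common row. A local predicate holds of a tuple just in case the
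tuple lies in a face and the predicate holds in $\tau$ of the
corresponding column numbers.
\label{def:box}
\end{definition}
\noindent
Thus, $B_N(\tau,\emptyset)$ is a copy of $\tau$. In any box, every
face extends to a full face, and every full face is the $Y$-part of a
row for exactly one $Y$.

\begin{lemma}
Every box is good. Moreover, given a finite certificate, there exist
$N$ and rationals $z_{\tau,\cE} \geq 0$, positive exactly when
$w_{\tau,\cE}$ is, such that, for each record $\tau$ and each set $Y$
of $d$ columns,
\begin{equation}
\sum_{\cE} z_{\tau,\cE} \cdot n_Y(\cE) =
  \sum \{ w_{\tau,\cE} \mid \mbox{$Y$ is fresh for $\cE$} \},
\label{eq:boxes}
\end{equation}
where $n_Y(\cE)$ is the number of distinct $Y$-parts of rows in
$B_N(\tau,\cE)$.
\label{lma:boxes}
\end{lemma}
\begin{proof}
The rows given by distinct functions $u$ and $u'$ agree on exactly the
columns in $\bigcap \{E \in \cE \mid u(E) \neq u'(E)\}$. This set is
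closed, so the dependencies hold. The map taking each element to its
column number is a homomorphism to $\tau$, and an isomorphism on each
face. Since every local fact lies in a face, the rest of
Definition~\ref{def:good} follows, using Remark~\ref{remark:good}.

The $Y$-part of the row given by $u$ determines, and is determined by,
the restriction of $u$ to $\{E \in \cE \mid Y \not\subseteq E\}$. By
the binomial theorem, therefore,
\begin{equation*}
n_Y(\cE) = \sum \{ (N-1)^{|\cE'|} \mid
   \cE' \subseteq \cE \mbox{ and $Y$ is fresh for $\cE'$} \}.
\end{equation*}
So~\eqref{eq:boxes} holds provided that $w_{\tau,\cE'} =
(N-1)^{|\cE'|} \sum_{\cE \supseteq \cE'} z_{\tau,\cE}$ for all $\cE'$.
By inclusion-exclusion, these equations have the solution
\begin{equation*}
z_{\tau,\cE} = (N-1)^{-|\cE|} \sum_{\cE'' \supseteq \cE}
   \Big( \frac{-1}{N-1} \Big)^{|\cE''|-|\cE|} w_{\tau,\cE''}.
\end{equation*}
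If $w_{\tau,\cE}=0$, every term vanishes, by (C3). Otherwise, the sum
tends to $w_{\tau,\cE}>0$ as $N$ grows. Any large enough $N$ will do.
\end{proof}

We can now prove the central lemma of the paper.

\begin{lemma}
If there is a finite certificate, there is a finite countermodel. If
there is an infinite certificate, there is a countermodel.
\label{lma:sound}
\end{lemma}
\begin{proof}
In the finite case, apply Lemma~\ref{lma:boxes}, and multiply all the
numbers $w$ and $z$ by a common denominator. In the infinite case, put
$z_{\tau,\cE} = w_{\tau,\cE}$ and $N=2$. Take $w_H$ copies of each hub
$H$ (including $D$), $w_G$ copies of each cell $G$, and $z_{\tau,\cE}$
copies of each box $B_N(\tau,\cE)$. These are the pieces of a gluing,
whose edges are as follows.
\begin{enumerate}
\item Using (C1), assign to the petals at full faces of hubs distinct
ports of the same kinds, so that every non-silent port is used. Join
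the hub to the cell in question by the restriction to that face of an
isomorphism of ports.
\item Using (C5), join each unused port to an isomorphic face of some
hub. These ports are all silent.
\item Using (C2) and~\eqref{eq:boxes}, pair off the open facts
$R_Y(\bar{b})$ of hubs with the distinct $Y$-parts of rows of $R$ in
boxes, preserving types. Join each $\bar{b}$ to its partner.
\item Using (C4), for each petal at a non-full face of a hub, join
that face to the corresponding face of a cell isomorphic to the petal.
For each fact $R_Y(\bar{b})$ of a hub with $|Y|<d$, join $\bar{b}$ to
a $Y$-part of the same type in a box for $R$.
\end{enumerate}
Every edge joins a hub to a cell or box, and is labelled by an
isomorphism of faces. Furthermore:
\begin{equation}
\mbox{each full face of a cell or box is attached by exactly one
edge.}
\label{eq:oneEdge}
\end{equation}
The whole of this description is inherited by covers. Let $\Gamma_0$
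be a proper cover, by Lemma~\ref{lma:proper}, and define $\Gamma_i$
and $\ell$ as in Lemma~\ref{lma:acyclic}, where $n$ is the number of
variables in $\psi^*$. Let $\fB_i$ be the structure on $K(\Gamma_i)$
whose facts are those of its pieces. The projections are
homomorphisms, and each $\fB_i$ is finite if the certificate is. We
show that $\fB_\ell$ is a countermodel.

\begin{claim}
Let $i \geq 2$. \textup{(}a\textup{)} If two distinct pieces of
$\Gamma_i$ include a non-empty set $S$, then $S$ is a face of both,
and they have the same local facts on $S$. \textup{(}b\textup{)} Any
full face $F$ of a piece lies in exactly one hub, and each other piece
including $F$ is joined to that hub by exactly one edge carrying $F$.
\end{claim}
\begin{proof}[Proof of Claim]
First let $j \geq 1$. If two pieces of $\Gamma_j$ include a non-empty
set $S$, then their projections are joined by a path carrying
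$\pi(S)$, by Lemma~\ref{lma:parity}. Hence they agree as to the local
facts on $S$, and as to whether $S$ is a face. Now let $(p,u)$ and
$(q,u')$ be distinct pieces of $\Gamma_i$ including $S$. By
Lemma~\ref{lma:parity}(ii), $u=u'$ would give $p=q$. So $u+u'$
contains an edge, and this edge carries $\pi(S)$. Thus $\pi(S)$ is a
face of some piece of $\Gamma_{i-1}$, and hence, taking $j=i-1$ above,
of both $p$ and $q$. This proves (a).

By~\eqref{eq:oneEdge}, $F$ lies in some hub. Again
by~\eqref{eq:oneEdge}, the edges carrying any given $d$-element set,
in $\Gamma_i$ or in $\Gamma_{i-1}$, form disjoint stars centred on
hubs. So Lemma~\ref{lma:parity}(iii) applies, and all the pieces
including $F$ belong to a single star. This proves (b).
\end{proof}

By (a), the local facts of $\fB_\ell$ on the elements of a piece are
exactly those of the piece. Since pieces are good, the
sentences~\eqref{eq:n1} hold. Every local fact on at most $d$ elements
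lies in a full face, and hence in a hub. The edges of kinds 1 and~4
supply that hub with copies of all its petals, so the
sentences~\eqref{eq:n2} hold.

For~\eqref{eq:n3}, suppose $p(\bar{b})$ holds, where $\bar{b}$
enumerates the full face $F$ of the hub $H$. If $f(\bar{b},c)$ holds
and $c \notin H$, then this fact involves $d+1$ elements, and so does
not come from a box. By (b), it comes from a cell $F \cup \{c\}$
attached to $H$ at $F$. By (a), the cells attached there have distinct
further elements, none of them in $H$. They consist of one copy of
each petal at $F$, together with cells which are silent at $F$. The
latter contribute nothing to any upper bound in force at $F$, and
cannot falsify a lower bound. Hence the sentences~\eqref{eq:n3} hold.

The edges of kinds 3 and~4 ensure that every fact $R_Y(\bar{b})$ comes
from a row. With Condition~2 of Definition~\ref{def:good}, this shows
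that $\fB_\ell$ is admissible. Next, let $R: X \rightarrow j$ be a
dependency, and let $t$ and $t'$ be rows agreeing on $X$. Choose $Y
\subseteq X$ with $|Y|=d$. (Here we use the bound on determinants.)
Then $\bar{b} = t_Y = t'_Y$ enumerates a full face, which lies in a
unique hub $H$. Any box having a row of $R$ with $Y$-part $\bar{b}$ is
attached to $H$ by the edge belonging to the open fact $R_Y(\bar{b})$.
There is at most one such edge, and none if $H$ itself has such a row.
So $t$ and $t'$ belong to the same piece, and agree on $j$.

Interpret the constants in one copy of $D$. That copy acquires no new
local facts. Nor does it acquire new rows: a row of a box has more
than $d$ elements, which (a) forbids it to share, and a row of another
hub has at least $d$, which (b) forbids. Hence $\fB_\ell \models
\Delta$.

It remains to show that $\fB_\ell \not\models \psi^*$. If some
disjunct is satisfied, then, by Lemma~\ref{lma:acyclic}, it is
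satisfied in some $\fB_i$ ($i \geq 2$) by an assignment $h$ with
acyclic image $V$. Take a join tree for $V$, and replace each of its
sets by a piece including that set. Allot each atom of the disjunct to
a piece in which its image is a fact. If that piece $P$ is not yet in
the tree, add it as a leaf next to a piece including $P \cap V$. We
obtain a finite tree of distinct pieces in which those containing any
given element of $V$ are connected. Choose a root, and let $\theta_P$
be the set of atoms allotted to $P$ and its descendants.

We show by induction that $\theta_P$ is satisfied in $P^+$ by an
assignment agreeing with $h$ on those of its variables which $h$ maps
into $P$. Let $Q$ be a child of $P$ with $\theta_Q \neq \emptyset$,
and let $\bar{x}$ be the variables of $\theta_Q$ which $h$ maps into
$P$. By the connectedness property, $h(\bar{x})$ lies in $Q$, and
$\bar{x}$ includes every variable which $\theta_Q$ shares with the
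other atoms. If $\bar{x}$ were empty, $\theta_Q$ would be the whole of
the (connected) disjunct, and the inductive hypothesis would give $Q^+
\models \psi^*$, although $Q$ is good. So $\bar{x}$ is non-empty, and
$h(\bar{x})$ lies in a face of $Q$, by (a). The inductive hypothesis
and the goodness of $Q$ show that $q_{\theta_Q,\bar{x}}(h(\bar{x}))$
holds in $Q$, and hence in $P$. Map $\theta_Q$ to the corresponding
copy in $P^+$. Doing this for each such child, and using $h$ for the
atoms allotted to $P$, completes the induction. At the root, we obtain
$P^+ \models \psi^*$, contradicting the goodness of $P$.
\end{proof}

\section{Data-complexity of query-answering and finite
query-answering}
\label{sec:data}
In this section, we read off the complexity bounds, and then show that
a small extension of the language destroys them.

\begin{theorem}
For every $d \geq 1$, every $d$-theory $\varphi$ and every query
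$\psi$, the problems $\cQ_{\varphi,\psi}$ and $\cFQ_{\varphi,\psi}$
are in {\rm co-NP}. If $d$, the signature, $\varphi$ and $\psi$ are
part of the input, with $d$ and arities in unary and counting
subscripts in binary, both problems are in {\rm 2-EXPTIME}.
\label{theo:main}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lma:normal}, \ref{lma:complete} and~\ref{lma:sound}, an
instance is negative if and only if, for one of the triples of
Lemma~\ref{lma:normal}, there is a certificate of the appropriate
sort.

Given $D$, the existence of a solution can be tested in time
polynomial in the size of the system (C1)--(C5). Indeed, (C3)--(C5)
are conjunctions of implications of the form $w>0 \Rightarrow w_1 +
\cdots + w_m > 0$, while the non-negative solutions of (C1) and (C2)
are closed under addition. Use linear programming to find all the
unknowns which are positive in some solution of (C1) and (C2); then
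one solution makes all of them positive. If it violates an
implication, add the equation $w=0$ for the unknown on the left, and
repeat. No solution of the whole system is lost, and, when the process
stops, we have a solution with the largest possible set of positive
unknowns. It remains to inspect $w_D$. Over $\{0,\aleph_0\}$,
Conditions (C1) and (C2) are themselves conjunctions of such
implications, and the same elimination applies.

Suppose $\varphi$ and $\psi$ are fixed. Then $D$ has polynomially many
facts and petals, and may be guessed. That it is a hub satisfying
$\Delta$ can be checked in polynomial time, since only fixed formulas
have to be evaluated. The system has a fixed number of unknowns, and
its coefficients can be computed from $D$ in polynomial time. So the
negative instances form a set in NP.

Now let the whole input have size $n$. There are exponentially many
triples. For each, there are exponentially many local predicates, all
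of polynomial arity, and $s$ is at most exponential in $n$. Any cell,
record, pattern or hub under consideration thus has a description of
exponential size, whose correctness can be checked in exponential
time. Hence there are doubly exponentially many choices of $D$, each
giving a system of doubly exponential size.
\end{proof}

Both bounds are tight for every $d$, even without tables or counting.
There are a two-variable guarded sentence and a query for which both
problems are co-NP-hard (\cite{ph09}, Theorem~2 and the discussion
following it). Query-answering for the description logic
$\mathcal{ALCI}$ is 2-EXPTIME-hard (Lutz~\cite{lutz}), and coincides
there with finite query-answering~\cite{bgo}. The case $d=1$ of
Theorem~\ref{theo:main} answers the question of Amarilli and Benedikt:
unary inclusion dependencies and functional dependencies with
non-empty determinants may be combined with the whole of $\cGC^2$.

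A 1-theory can demand that an element occur in some row, and a query
can forbid rows of specified sorts. What neither can do is to demand
that the same element occur, in the same column, in rows of several
different sorts; this is why boxes suffice. Let us therefore consider
{\em qualified projections}: atoms $R_i^p(x)$, stating that $x$ occurs
in column $i$ of a row of $R$ whose first entry satisfies the unary
predicate $p$.

\begin{theorem}
Finite satisfiability for $1$-theories with qualified projections is
undecidable, even for a single fixed table with fixed dependencies.
\label{theo:qualified}
\end{theorem}
\begin{proof}
Let $T$ be a finite set of tiles, with horizontal and vertical
compatibility relations. It is undecidable whether $T$ tiles some
torus $(\mathbb{Z}/m)^2$ (Gurevich and Koryakov~\cite{gk}). Let $R$
have a first column which determines all the others, and eight further
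columns $h_a$, $v_b$ and $c_{ab}$, for $a,b \in \{0,1\}$, with the
dependencies $h_a \rightarrow c_{ab}$ and $v_b \rightarrow c_{ab}$.
(Think of a row as a square, with its sides and corners.) Our sentence
states that $R$ is non-empty, and that unary predicates assign to each
entry of the first column, and thus to each row, a unique {\em parity}
in $\{0,1\}^2$ and a unique tile. It also states the following, for
all $a,b$.
\begin{enumerate}
\item The $h_a$-entry of a row of parity $(a,b)$ is the $h_a$-entry of
a row of parity $(1-a,b)$ whose tile may stand to its right. Its
$v_b$-entry is the $v_b$-entry of a row of parity $(a,1-b)$ whose tile
may stand above it.
\item Every $c_{ab}$-entry is the $c_{ab}$-entry of rows of all four
parities.
\item For each parity, a new binary predicate is an injective function
from the first entries with that parity to the $c_{ab}$-entries.
\end{enumerate}

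In a finite model, Conditions 2 and~3 imply that a row is determined
by its parity and its $c_{ab}$-entry. For each row $t$, choose rows
$f(t)$ and $g(t)$, to its right and above it, as in Condition~1. If
$t$ has parity $(a,b)$, then both $f(g(t))$ and $g(f(t))$ have parity
$(1-a,1-b)$ and the same $c_{ab}$-entry as $t$. So $f$ and $g$
commute. Choose $m \geq 1$ with $f^{2m}=f^m$ and $g^{2m}=g^m$. For any
row $t$, the tiles of the rows $f^{m+x}g^{m+y}(t)$ form a tiling of
$(\mathbb{Z}/m)^2$.

Conversely, take a tiling of $(\mathbb{Z}/m)^2$, where we may assume
$m$ to be even. Let $[x]_a$ be that pair $\{x',x'+1\}$ which contains
$x$ and has $x' \equiv a \pmod 2$. For each point $(x,y)$, take a row
with first entry $(x,y)$, and with entries $([x]_a,y)$, $(x,[y]_b)$
and $([x]_a,[y]_b)$ in the columns $h_a$, $v_b$ and $c_{ab}$. Give it
the parity and the tile of $(x,y)$. The dependencies and Conditions 1
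and~2 hold by construction, and the sets in Condition~3 all have size
$m^2/4$.
\end{proof}

\section{Implication and finite implication for functional and
inclusion dependencies}
In this section, we apply Theorem~\ref{theo:main} to the classical
implication problems. Given a finite set $\Sigma \cup \{\sigma\}$ of
functional and inclusion dependencies, we are to determine whether
every (finite) relational structure satisfying $\Sigma$ also satisfies
$\sigma$. No admissibility condition is imposed; the next lemma shows
that one comes for free.

\begin{lemma}
Suppose that the inclusion dependencies in $\Sigma$ have width at most
$d$, and that its determinants have size at least $d$. If some
\textup{(}finite\textup{)} structure satisfies $\Sigma$ and violates
$\sigma$, then so does one in which no row has a repeated entry.
\label{lma:distinct}
\end{lemma}
\begin{proof}
Let $p$ be a prime exceeding all the arities, and let $v_i = (i, i^2,
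\ldots, i^d) \in \mathbb{F}_p^d$ for $1 \leq i < p$. These vectors are
distinct, and any $d$ or fewer of them are linearly independent. Let
$\fJ$ interpret each $r$-ary relation as the set of rows $(Mv_1,
\ldots, Mv_r)$, where $M$ ranges over the invertible $d \times d$
matrices. Any $d$ entries of a row determine $M$, and any projection
to $k \leq d$ columns is the set of all linearly independent
$k$-tuples. So $\fJ \models \Sigma$.

Let $\fA$ be the given structure. Dependencies of both sorts are
preserved by direct products, so $\fA \times \fJ \models \Sigma$; and
the rows of this product have distinct entries. Pairing the one or two
rows of $\fA$ which violate $\sigma$ with a single row of $\fJ$, we
obtain a violation of $\sigma$ in the product.
\end{proof}

\begin{theorem}
Let $d,e \geq 1$, and consider sets $\Sigma$ consisting of inclusion
dependencies of width at most $d$ and functional dependencies with
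determinants of size at least $e$. If $d \leq e$, the implication and
finite implication problems for such sets are decidable. If $d>e$,
both are undecidable.
\label{theo:implication}
\end{theorem}
\begin{proof}
Let $d \leq e$. By adding columns which occur in no dependency, we may
assume that all relations have arity greater than $d$. Then $\Sigma$
is a $d$-theory, and, by Lemma~\ref{lma:distinct}, we may confine
attention to admissible structures. If $\sigma$ is $R[\bar{\imath}]
\subseteq S[\bar{\jmath}]$, let $\Delta$ consist of one row of $R$,
and let the query assert that a matching row of $S$ exists. If
$\sigma$ is $R: X \rightarrow j$, let $\Delta$ consist of two rows
with the same constants in the columns $X$, together with an
inequality between their $j$th entries; and let the query be $\exists
x\, p(x)$, with $p$ new. In either case, $\Sigma$ (finitely) implies
$\sigma$ just in case the query is (finitely) entailed, and
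Theorem~\ref{theo:main} applies.

The negative half is a padded form of the known
result~\cite{mitchell,cv}, whose proof we recall. Given equations $u_i
= v_i$ and a further equation $u=v$ between non-empty words, let $R$
have a column for each letter and each prefix of these words,
including the empty word $\epsilon$. Take the dependencies $\epsilon
\rightarrow a$ and $R[a] \subseteq R[\epsilon]$ for each letter $a$;
$R[w,wa] \subseteq R[\epsilon,a]$ for each column $wa$; and
$R[\epsilon,u_i] \subseteq R[\epsilon,v_i]$ for each $i$. Their models
are the tabulations of actions of the letters on a set which satisfy
the equations $u_i=v_i$. So they (finitely) imply $R[\epsilon,u]
\subseteq R[\epsilon,v]$ just in case $u=v$ follows in all (finite)
semigroups, and this is undecidable (Post~\cite{post},
Gurevich~\cite{gurevich}). Now add $e-1$ new columns to $R$, to every
determinant, and to both sides of every inclusion dependency.
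Determinants then have size $e$, and widths are at most $e+1 \leq d$.
A counterexample to the original implication yields one to the new
implication if we fill the new columns with a constant. Conversely,
select the rows which agree on the new columns with a row violating
the conclusion.
\end{proof}

For $d=e=1$, the positive half of Theorem~\ref{theo:implication} is
due to Cosmadakis, Kanellakis and Vardi~\cite{ckv}, who give a
polynomial-time algorithm. For larger $d$, our proof yields only a
doubly exponential bound, and we leave the exact complexity open. The
negative half, incidentally, explains why admissibility forbids
repeated entries when $d \geq 2$. A sentence able to force two columns
to be equal could disguise a determinant of size $d-1$ as one of size
$d$, and Theorem~\ref{theo:main} would then be false.

\end{document}
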